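\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,times}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Optimal synchronization is least degenerate on trees\\
and admits feedback through triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the networks that maximize synchronizability when weights and
directions are assigned to the links of a given topology. These networks
are known to be non-diagonalizable in general and to include hierarchical
networks without feedback. We first determine exactly how far from
diagonalizable they must be. Every optimal network contains a spanning
tree whose Jordan form is no more degenerate than its own, and the least
possible degeneracy of each order is given by a connected domination
number of the topology. We then show that triangles decide whether the
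hierarchy is necessary. On every triangle-free topology we find all
optimal networks: feedback is possible only between two leading nodes. On
every 2-connected topology with at least one triangle, we construct
optimal networks in which all links are active in both directions. They
form a set of larger dimension than the hierarchical ones.
\end{abstract}

\maketitle

The ability of an oscillator network to synchronize depends on the weights
and directions of its links. The master stability analysis of Pecora and
Carroll~\cite{pecora} expresses this dependence through the eigenvalues of
the coupling matrix, and Nishikawa and Motter~\cite{nm,nmD} extended it to
optimize over all weights and directions on a given topology. They showed
that the optimum is reached when all nonzero eigenvalues coincide, and that
this is incompatible with diagonalizability unless some node is linked to
all others. They also showed that three conditions suffice for optimality:
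({\it i}) one node reaches all nodes, ({\it ii}) directed loops are absent,
and ({\it iii}) all other nodes have equal input strength. We call such
networks \emph{hierarchical}.

Later work showed that optimal networks differ widely in performance. Large
Jordan blocks slow the approach to synchrony and increase the sensitivity
to perturbations, as found in experiments~\cite{ravoori}, in
theory~\cite{nsm}, and in simulations~\cite{fishsun,fishbollt}. Optimal
networks with directed loops are also known, such as de Bruijn
networks~\cite{delvenne}. Constructions are available when only the numbers
of nodes and links are prescribed~\cite{nm10,fishsun,lu}, and strongly
connected networks have been optimized numerically~\cite{brede}.

For a prescribed topology, the most complete results we know are the recent
ones of Dieci, Elia, and Pugliese~\cite{dieci}. They found all optimal
networks on a chain, together with their Jordan forms. For banded
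topologies, where $i$ and $j$ are linked if $0<|i-j|\le b$, they proved that
the largest Jordan block has size at least $\lceil (n-1)/2b\rceil$. They
also constructed optimal banded networks with feedback among $b+1$ nodes,
and showed by a four-node example that there are others. This leaves two
questions: \textit{On a general topology, how degenerate must an optimal
network be, and when must it be hierarchical?}

Here we answer the first question for every connected topology, and the
second for every topology that is triangle-free or 2-connected. (A topology
is 2-connected if it has at least three nodes and stays connected when any
one is removed.) We show that feedback can never give a less degenerate
Jordan form than spanning trees do. Without triangles, conditions
({\it i})--({\it iii}) turn out to be necessary, except that two nodes may
share the lead. With a single triangle, a 2-connected topology of any size
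can be optimized without switching off either direction of any link. Thus,
\textit{a 2-connected topology supports a strongly connected optimal network
if and only if it contains a triangle}.

Consider $n\ge2$ identical oscillators governed by
\begin{equation}
\dot{\mathbf x}_i=\mathbf F(\mathbf x_i)
-\sigma\sum_{j=1}^n L_{ij}\mathbf H(\mathbf x_j).
\end{equation}
The topology is a connected undirected graph $G$ with $E$ links. A network
on $G$ assigns a weight $W_{ij}\ge0$ to the arc $j\to i$, with $W_{ij}=0$
unless $i$ and $j$ are linked. Arcs of zero weight are regarded as absent.
The coupling matrix has $L_{ij}=-W_{ij}$ for $i\ne j$, and
$L_{ii}=s_i=\sum_jW_{ij}$ is the input strength of node $i$. The network is
\emph{optimal} if the eigenvalues of $L$ satisfy
\begin{equation}
0=\lambda_1<\lambda_2=\cdots=\lambda_n .
\label{opt}
\end{equation}
These are exactly the networks that maximize the relative range
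$\sigma_{\max}/\sigma_{\min}$ of stable coupling strengths for all convex
stability regions with $0<\inf\mathrm{Re}\,\alpha<\sup\mathrm{Re}\,\alpha<\infty$
\cite{nm,nmD}. We scale the weights so that $\lambda_2=1$ and put $P=I-L$.
The matrix $P$ has unit row sums and off-diagonal entries $W_{ij}$, while
its diagonal entries may have either sign. Optimality means that
\begin{equation}
\det(xI-P)=p(x)\equiv x^{n-1}(x-1).
\label{char}
\end{equation}

We use the Perron--Frobenius theorem in the following form~\cite{berman}.
Suppose that a real matrix has nonnegative off-diagonal entries and that its
directed graph is strongly connected. Then its eigenvalue of largest real
part is real and algebraically simple, has positive left and right
eigenvectors, and exceeds the real part of every eigenvalue of every proper
principal submatrix.

Ordering the strongly connected components of an optimal network makes $P$
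block triangular. Each component without outside input contributes the
eigenvalue $1$, so there is exactly one such component. We call it the
\emph{core}; its nodes reach all nodes. Every other diagonal block has only
the eigenvalue $0$, which must be simple, so it is a single node with
$s_i=1$. Conversely, the triangular form shows that a network is optimal if
it has an optimal core and all other nodes have unit input strength and lie
on no directed loop. The hierarchical networks are those with a one-node
core.

We begin with the degeneracy. Let $b_1\ge b_2\ge\cdots$ be the sizes of the
Jordan blocks of $L$ for the eigenvalue $1$. They determine, and are
determined by, the numbers
\begin{equation}
\rank P^k=1+\sum_a\max(b_a-k,0).
\end{equation}
Let $\gamma_k$ be the size of the smallest connected set of nodes in $G$
such that every node is within distance $k$ of the set. This is the
connected distance-$k$ domination number. Our first result is the following.

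\smallskip
\noindent\textbf{(A)} \textit{Every optimal network contains an oriented
spanning tree $T$ that, when given unit weights, satisfies
$\rank P_T^k\le\rank P^k$ for all $k$ simultaneously. For each $k\ge1$, the
minimum over all optimal networks on $G$ is}
\begin{equation}
\min\sum_a\max(b_a-k,0)=\gamma_k-1 .
\label{gamma}
\end{equation}

To prove this, let $\delta(j,i)$ be the length of the shortest directed path
from $j$ to $i$ in the network, and let
$\delta(S,i)=\min_{j\in S}\delta(j,i)$. Then
\begin{equation}
(P^k)_{ij}
\begin{cases}
=0&\text{if }\delta(j,i)>k,\\
>0&\text{if }\delta(j,i)=k,
\end{cases}
\label{walk}
\end{equation}
because in the second case no nonzero term of the matrix product contains a
diagonal factor. Fix a core node $\rho$ and let $K=\max_i\delta(\rho,i)$. We
construct sets $\{\rho\}=S_K\subseteq S_{K-1}\subseteq\cdots\subseteq S_0$
with two properties: $\delta(S_k,i)\le k$ for all $i$, and the columns of
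$P^k$ indexed by $S_k$ are linearly independent. Both hold for $k=K$, by
Eq.~\eqref{walk}.

Given $S_{k+1}$, start from $S=S_{k+1}$. The columns of $P^k$ indexed by $S$
are independent, since their images under $P$ are. Suppose that some node
$i$ has $\delta(S,i)>k$. Then $\delta(S_{k+1},i)=k+1$. Let $\pi(j)\to j$ be
the first arc of a shortest path from $S_{k+1}$ to $i$, so that
$\delta(j,i)=k$. By Eq.~\eqref{walk}, row $i$ of $P^k$ vanishes on $S$ but
not at $j$. We can therefore add $j$ to $S$ and keep the columns
independent. We repeat this until no such $i$ remains, and call the result
$S_k$.

The last set $S_0$ contains all nodes, so every $j\ne\rho$ has received a
parent $\pi(j)$. Put $\pi(\rho)=\rho$, and $S_k=\{\rho\}$ for $k>K$. By
construction $\pi$ maps $S_k$ into $S_{k+1}$, so the arcs $\pi(j)\to j$ with
$j\ne\rho$ form an oriented spanning tree $T$. The only nonzero entry in row
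$i$ of $P_T^k$ is a $1$ in column $\pi^k(i)\in S_k$. Hence
\begin{equation}
\rank P_T^k\le |S_k|\le\rank P^k ,
\end{equation}
where for $k>K$ the last step holds because $P$ has the eigenvalue $1$.
Each $S_k$ is closed under $\pi$ and thus connected, which gives
$\rank P^k\ge\gamma_k$. For equality, take a set $S$ realizing $\gamma_k$,
orient a spanning tree of $S$ away from one node, and extend it by a
breadth-first search from $S$. This tree is optimal and has $\pi^k(i)\in S$
for all $i$, so its rank is at most $\gamma_k$. This proves (A).

The non-diagonalizability theorem of Ref.~\cite{nm} is the statement that
Eq.~\eqref{gamma} with $k=1$ vanishes only if some node is linked to all
others. In general, \textit{the largest number of independent eigenvectors
of an optimal network is exactly $n+1-\gamma_1$}. Computing this number is
NP-hard, since computing $\gamma_1$ is~\cite{garey}. If no node has more
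than $\Delta\ge2$ links, counting the links that leave a connected
dominating set gives $\gamma_1\ge(n-2)/(\Delta-1)$, so a finite fraction of
the eigenvectors is missing in large networks of bounded degree. At the
other extreme, $\gamma_k=1$ precisely when $k$ is at least the radius of
$G$. Thus \textit{the smallest possible size of the largest Jordan block is
the radius}. For banded topologies this is the value
$\lceil(n-1)/2b\rceil$ of Ref.~\cite{dieci}.

The lower bound for $k=1$ is akin to the known bound on nullity through zero
forcing and connected domination~\cite{aim,amos}, and zero forcing has also
been applied to sums of eigenvalue multiplicities~\cite{kenter}. Distance
bounds based on Eq.~\eqref{walk} are familiar from finite-time
consensus~\cite{hendrickx}. Result (A) adds the exact value at every order
and a single tree that works for all orders.

Having seen that feedback does not reduce the degeneracy, we ask when it is
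possible at all.

\smallskip
\noindent\textbf{(B)} \textit{An optimal network whose core has three or
more nodes contains a directed loop of length three. Consequently, a network
on a triangle-free topology is optimal, with $\lambda_2=1$, if and only if
the following holds. One node, or a pair $u,v$ with $W_{uv}+W_{vu}=1$,
receives no input from the rest, and all remaining nodes have unit input
strength and lie on no directed loop.}
\smallskip

It suffices to consider the core, so let $P$ be strongly connected. We
compare it with its geometric symmetrization~\cite{schwenk}, defined by
$Q_{ii}=P_{ii}$ and $Q_{ij}=\sqrt{W_{ij}W_{ji}}$. Equation~\eqref{char}
gives $\tr P^2=\tr P^3=1$. Closed walks that visit at most two nodes have
the same weight in $P$ and $Q$, so $\tr Q^2=1$ and
\begin{equation}
1-\tr Q^3=3\!\!\sum_{i<j<k}\!\!
\Big(\!\sqrt{W_{ij}W_{jk}W_{ki}}-\sqrt{W_{ji}W_{kj}W_{ik}}\Big)^{2}.
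\label{tri}
\end{equation}
Suppose there is no directed loop of length three. Then the right side
vanishes, and the real eigenvalues $\theta_i$ of $Q$ satisfy
$\sum_i\theta_i^2=1$ and $\sum_i\theta_i^2(1-\theta_i)=0$. The first
identity makes every term of the second nonnegative. Hence one $\theta_i$
equals $1$ and the others vanish, that is, $Q=\mathbf e\mathbf e^T$ for a
unit vector $\mathbf e$.

Any two nodes in the support $C$ of $\mathbf e$ are joined by arcs in both
directions. Three such nodes would form a directed loop, so $|C|\le2$. The
submatrices of $P$ and $Q$ on $C$ then have the same characteristic
polynomial, and so the submatrix of $P$ has the eigenvalue $1$. By the
Perron--Frobenius theorem, $C$ is the whole core. A two-node core has the
nonzero eigenvalue $W_{uv}+W_{vu}$, and (B) follows from the description of
optimal networks in terms of their cores.

Result (B) extends the classification in Ref.~\cite{dieci}, obtained for the
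chain from the first two traces, to all trees, square and honeycomb
lattices, hypercubes, and every other triangle-free topology. We now show
that in 2-connected topologies the absence of triangles is the only
obstruction.

\smallskip
\noindent\textbf{(C)} \textit{If $G$ is 2-connected and contains a triangle,
then there are optimal networks with $W_{ij}>0$ and $W_{ji}>0$ on every
link. They include a manifold of dimension $2E-n+1$.}
\smallskip

The idea is to drive a directed loop around the triangle and to hang three
bidirectional trees from it, tuned so that their effects on the spectrum
cancel. The remaining arcs are switched on at the end.

\textit{First, we choose the trees.} For any link of a 2-connected graph,
the nodes can be ordered so that the ends of the link come first and last,
and every other node has both an earlier and a later neighbor~\cite{st}.
Every initial or final segment of this ordering is connected. Apply this to
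a side of the triangle. The first $\lfloor n/2\rfloor$ nodes and the last
$\lfloor n/2\rfloor$ nodes form disjoint sets, so one of them misses the
third corner. This set contains exactly one corner $v_1$, and we let $T_1$
be a spanning tree of it. Its complement is connected and contains the other
corners $v_2$ and $v_3$. Take a spanning tree of the complement that uses
the link $v_2v_3$, and delete that link. We obtain disjoint trees
$T_1,T_2,T_3$, rooted at $v_1,v_2,v_3$, with sizes
\begin{equation}
n_1=\lfloor n/2\rfloor,\qquad n_2+n_3=\lceil n/2\rceil .
\label{sizes}
\end{equation}

\textit{Second, we recall how to prescribe spectra on a tree.} Take a rooted
tree with $k$ nodes and real numbers
$z_1<\nu_1<z_2<\cdots<\nu_{k-1}<z_k$. By a theorem of Duarte~\cite{duarte},
there is a symmetric matrix with eigenvalues $z_j$ whose submatrix without
the root has eigenvalues $\nu_j$, and whose off-diagonal entries are
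positive on the links and zero elsewhere. We need this matrix to depend
smoothly on the data, so we give the construction. Interlacing implies that
\begin{equation}
f(x)\equiv\frac{\prod_j(x-z_j)}{\prod_j(x-\nu_j)}
=x-d-\sum_j\frac{r_j}{x-\nu_j},\quad r_j>0 .
\label{f}
\end{equation}
Put $d$ on the diagonal at the root, which settles $k=1$. For $k>1$,
distribute the poles $\nu_j$ among the branches attached to the root, giving
each branch as many poles as it has nodes. For a branch $\beta$, let
$c_\beta=\sum_{j\in\beta}r_j$ and
$h_\beta(x)=\sum_{j\in\beta}r_j/(x-\nu_j)$. This function has one simple
zero between any two consecutive poles. By induction, the branch carries a
matrix whose eigenvalues are these poles and whose submatrix without the
branch root has these zeros as eigenvalues. Its resolvent entry at the
branch root is then $h_\beta/c_\beta$. Join the branch to the root with the
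entry $\sqrt{c_\beta}$. The Schur complement at the root equals $f$, as
required. Only rational operations, square roots of positive numbers, and
simple roots of polynomials were used, so the matrix is locally analytic in
the data.

\textit{Third, we choose the spectra.} Let $N=n-3$ and
\begin{equation}
\nu_j=\frac1{(4j)^2},\quad q(x)=\prod_{j=1}^N(x-\nu_j),\quad
g=p+\frac q8 .
\end{equation}
We locate the roots of $g$ from the signs of
\begin{equation}
\psi(x)\equiv\frac{g(x)}{x^N}=x^3-x^2+\frac{\varphi(x)}8,\quad
\varphi(x)=\prod_{i=1}^N\Big(1-\frac{\nu_i}x\Big).
\end{equation}
Clearly $\psi(\nu_j)<0$. The points $y_j=(4j+2)^{-2}$ separate the $\nu_j$,
with $\tfrac14=y_0>\nu_1>y_1>\cdots>\nu_N>y_N$. For even $j$ with
$0\le j\le N$, put $t=j+\tfrac12$. The product formula for the sine gives
\begin{equation}
\varphi(y_j)=\prod_{i=1}^N\Big(1-\frac{t^2}{i^2}\Big)
\ge\frac{\sin\pi t}{\pi t}=\frac1{\pi t},
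\end{equation}
since the omitted factors lie in $(0,1)$. For these $j$,
\begin{equation}
\psi(y_j)>\frac1{2\pi(4j+2)}-\frac1{(4j+2)^4}>0,
\end{equation}
because $(4j+2)^3\ge8>2\pi$. Moreover,
$\psi(\tfrac23)\le\tfrac18-\tfrac4{27}<0$, $\psi(1)>0$,
$\psi(-\tfrac14)\ge\tfrac18-\tfrac5{64}>0$, and $\psi\to-\infty$ as
$x\to-\infty$. It follows that $g$ has roots
\begin{gather}
\zeta_1<0,\qquad \tfrac14<\zeta_2<\tfrac23<\zeta_3<1,\\
z_j\in
\begin{cases}
(\nu_j,\,y_{j-1})&\text{for odd }j,\\
(y_j,\,\nu_j)&\text{for even }j,
\end{cases}
\qquad 1\le j\le N .
\end{gather}
These are $n$ distinct numbers, so they are all the roots of $g$, and each
is simple.

There are $\lceil N/2\rceil=n_1-1$ odd indices, by Eq.~\eqref{sizes}. Assign
their pairs $(z_j,\nu_j)$, together with $\zeta_1$, to $T_1$. Split the
$\lfloor N/2\rfloor$ even indices into groups of sizes $n_2-1$ and $n_3-1$,
and assign their pairs to $T_2$ and $T_3$, together with $\zeta_2$ and
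$\zeta_3$, respectively. In $T_1$, each $z_j$ lies just above its $\nu_j$
and $\zeta_1$ lies below them all. In $T_2$ and $T_3$, each $z_j$ lies just
below its $\nu_j$ and the extra root lies above them all. The data therefore
interlace in each tree. The second step provides three matrices whose
functions~\eqref{f} satisfy $f_1f_2f_3=g/q$.

\textit{Fourth, we close the loop.} Let $M$ be the direct sum of these
matrices, with additional entries $\tfrac12$ on the arcs
$v_1\to v_2\to v_3\to v_1$. Eliminating all nodes other than the corners
gives
\begin{equation}
\det(xI-M)=q\Big(f_1f_2f_3-\frac18\Big)=g-\frac q8=p .
\label{closed}
\end{equation}
The graph of $M$ is strongly connected, so its eigenvalue $1$ has a positive
eigenvector $\mathbf u$. The similar matrix $P_{ij}=M_{ij}u_j/u_i$ has unit
row sums. Its off-diagonal entries are therefore the weights $W^*$ of a
strongly connected optimal network on $G$.

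\textit{Finally, we switch on the other arcs.} We use the Jacobian method of
inverse eigenvalue theory~\cite{drew,monfared}. Let $\chi(W)$ be the monic
polynomial $\det(xI-P)/(x-1)$. Its $n-1$ lower coefficients are polynomial
functions of the $2E$ weights. Repeat the construction with the same $q$,
but with $p$ replaced by $(x-1)\tilde p$, where $\tilde p$ is real, monic,
of degree $n-1$, and close to $x^{n-1}$. The roots of $g$ remain real and
simple and keep their order relative to the $\nu_j$, and $1$ remains the
eigenvalue of $M$ with largest real part. We obtain weights $W(\tilde p)$
that depend analytically on $\tilde p$, use the same arcs as $W^*$, and
satisfy $\chi(W(\tilde p))=\tilde p$.

By the chain rule, the Jacobian of $\chi$ with respect to the weights of
these arcs has rank $n-1$ at $W^*$. The implicit function theorem then
solves $\chi(W)=x^{n-1}$ for $n-1$ of these weights, as functions of the
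other $2E-n+1$ weights near their values in $W^*$. Giving small positive
values to all weights that vanish in $W^*$ completes the proof of (C).

Results (B) and (C) have several consequences. Adding one diagonal to a
square lattice of any size raises the largest possible core from two nodes
to the whole lattice. In any connected topology, a set of nodes inducing a
2-connected subgraph is the core of some optimal network if and only if it
contains a triangle, since the other nodes can be attached by a
breadth-first search. A hierarchical network has at most $E$ nonzero weights
subject to $n-1$ independent linear constraints. Under the hypotheses of
(C), the hierarchical networks therefore form a set of dimension at least
$E$ smaller than that of the optimal set. In particular, the removal of
links, which Ref.~\cite{nm} compared to the Braess paradox, is not needed to
reach the optimum on these topologies.

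The proof of (C) applies to every topology that contains a triangle and
three trees as in Eq.~\eqref{sizes}, whether or not it is 2-connected. Some
condition is needed, however, as shown by a triangle with a chain of six or
more additional nodes attached at a corner $v$. Suppose this topology
carried a strongly connected optimal network. Let $J_0$, $J_1$, and $D$ be
the characteristic polynomials of $P$ restricted to the additional nodes, to
these nodes together with $v$, and to the other two corners, respectively.
The Schur complement at $v$ gives $p=J_1D-J_0h$ for a polynomial $h$. All
links of the chain are bidirectional, so $J_0$ has simple real zeros, at
which $J_1$ is nonzero and alternates in sign. Choose $e\in\{0,1\}$ with
$n-1+e$ even, and let $R(x)=x^e(x-1)D(x)$. At each zero $\nu$ of $J_0$,
\begin{equation}
J_1(\nu)R(\nu)=\nu^{\,n-1+e}(\nu-1)^2\ge0 .
\end{equation}
The divided difference of $R$ over six consecutive zeros is thus a sum of
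terms of one sign. It vanishes because $R$ has degree at most four. So $R$
has six zeros, which is impossible.

Physically, Eq.~\eqref{tri} explains the role of the triangle. If the two
orientations of every triangle carry equal weight, then the first three
spectral moments are those of a symmetric matrix, and the optimal spectrum
forces that matrix to have rank one. Only a net circulation around a
triangle can lift this constraint. Equation~\eqref{closed} shows that one
such circulation can compensate for the feedback in arbitrarily large trees.

The obstruction in (B) also constrains networks that are close to optimal.
Let $\mathbf w$ be the left null vector of $L$ with $\sum_iw_i=1$, which
measures the influence of each node on the synchronous motion. Consider a
sequence of networks on a fixed triangle-free topology with
$\lambda_2,\dots,\lambda_n\to1$. The weights are bounded, since they sum to
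$\tr L$, and every limit point is optimal. At such a point $\mathbf w$ is
continuous and is supported on the core. Hence the total influence of all
but the two most influential nodes tends to zero.

Feedback has a price even where it is allowed. The identity $\tr P^2=1$
reads
\begin{equation}
\sum_i(1-s_i)^2+\sum_{i\ne j}W_{ij}W_{ji}=1,
\end{equation}
so in any large optimal network most links are weak in at least one
direction. In addition, $P^k=\mathbf 1\mathbf w^T$ for $k\ge b_1$, where
$\mathbf 1$ is the vector of ones. If the network is strongly connected,
then $\mathbf w$ is positive, and Eq.~\eqref{walk} shows that $b_1$ is at
least the diameter of $G$, compared with the radius for the best tree. The
networks constructed in (C) in fact have $b_1=n-1$. To see this, note that
an admissible variation $\dot P$ has zero row sums, so the variation
$k\tr(P^{k-1}\dot P)$ of $\tr P^k$ vanishes for $k>b_1$. By Newton's
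identities, the Jacobian of $\chi$ then has rank at most $b_1$, whereas its
rank near $W^*$ is $n-1$.

These results give a design rule for arbitrary topologies. When the aim is
low degeneracy, nothing is lost by searching only among spanning trees. When
every node must be able to influence every other, exact optimality requires
a triangle for $n\ge3$, and in a 2-connected topology one triangle is
enough. Two problems remain open: a full criterion for strongly connected
optimal networks on topologies that have both triangles and cut nodes, and
the smallest Jordan blocks that such networks can have on a given topology.

\end{document}
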